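# Level compressibility of invariant random matrices with log-square confinement: all orders and all β

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the invariant random matrix ensemble with the confinement potential $A\ln^2|E|$ at an arbitrary Dyson index $\beta>0$. We prove that its level compressibility $\chi$ has a complete asymptotic expansion in $1/A$, with the matrix size and the length of the energy window sent to infinity first. The expansion begins with
$$1/\chi=\beta\pi^2A+2-\beta+O(1/A).$$
Hence the accepted formula $\chi=1/(\beta\pi^2A)$, believed to hold with exponential accuracy, fails at the next order unless $\beta=2$. We also expand all moments of smooth linear statistics. The leading term is the thermal Luttinger liquid with its ghost correlation dip, and we find the first correction to its covariance.

## 1. Introduction

Since the work of Muttalib, Chen, Ismail and Nicopoulos [1], log-square confinement has been the standard invariant model of critical level statistics. For $\beta=2$ and a special potential, the model is solved by $q$-Hermite polynomials. Up to terms exponentially small in $A$, its unfolded kernel is
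$$K(s)=\pi\kappa\,\frac{\sin \pi s}{\sinh \pi^2\kappa s},\qquad \kappa=\frac1{2\pi^2A}.\tag{1}$$
Levels at opposite energies are also anticorrelated. This *ghost dip* was found by Canali and Kravtsov [2].

The other symmetry classes have been treated by simulation [3] and by heuristic arguments. Nishigaki [4] inserted Eq. (1) into the Wigner–Dyson formulae for $\beta=1,4$, assuming that their algebra survives the limit $N\to\infty$. Kravtsov's review [5], following [6,7], describes the model as a Luttinger liquid at the Hawking temperature $\pi\kappa$. Both approaches give $\chi=2\kappa/\beta$, and in [4,5] the corrections to this value are exponentially small. It is also the value used to match the model to critical banded matrices [5,8].

Rigorous expansions at general $\beta$ rest on loop equations [9,10]. The closest work is that of Borot, Guionnet and Kozlowski [11] on a gas with $\sinh$ interaction on one line, whose length is at most a small power of its density. That regime does not reach $\chi$, for which the length must diverge first. There is a further obstacle: in the bulk, the loop equations do not determine the imbalance between positive and negative levels. This *zero mode* is what produces $\chi$.

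Below we prove the smooth part of the Luttinger description for every $\beta>0$ and extend it to all orders in $1/A$. We bound the level fluctuations uniformly in $N$, approximate the imbalance by a martingale, and obtain the missing equation for the zero mode from a parity argument.

## 2. Invariant RMT with log-square confinement

The levels $E_1,\dots,E_N\in\mathbb R$ have a density proportional to
$$\prod_{i<j}|E_i-E_j|^\beta\prod_je^{-\beta V(E_j)},$$
where $V$ is even and bounded below. We assume that $v(\tau)=V(e^\tau)$ is $C^2$ and that, for some $\tau_0$ which may depend on $A$,
$$0\le v''\le C_0A\ \text{ on }\mathbb R,\qquad v'(\tau_0)\ge0,\qquad |v''-2A|\le C_0e^{-\sqrt A}\ \text{ on }[\tau_0,\infty).\tag{2}$$

This covers $V=A\ln^2|E|$. It also covers the potential of [1,5],
$$V=\sum_{n\ge1}\ln[1+2q^n(1+2E^2)+q^{2n}],\qquad q=e^{-2/A}.$$
There $v''=\sum_{n\ge1}\operatorname{sech}^2(\tau-\ln\cosh(n/A))$, which by Poisson summation is $2A+O(A^2e^{-\pi^2A})$ for large $\tau$.

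Write $E_j=\sigma_je^{\tau_j}$ with $\sigma_j=\pm$. Define $\tau_N$ by $v'(\tau_N)=N$, and define the *bulk*
$$\mathcal B_K=[\tau_0+A^K,\ \tau_N-A^K].$$
Throughout, $A$ is large. Constants may depend on $\beta$, $C_0$, the orders of accuracy and the test functions. They never depend on $A$, $N$, $\tau_0$ or the position in the bulk.

**Theorem 1.** *There are numbers $c_j(\beta)$, $j\ge1$, with*
$$c_1=\frac2\beta,\qquad c_2=\frac{4(\beta-2)}{\beta^2},$$
*and for each $n\ge1$ there is $K$, such that the following holds. Let $I=(a,a+L]\subset\mathcal B_K$ with $L\ge1$, and let $n_\pm$ be the number of levels with $\sigma_j=\pm$ and $\tau_j\in I$. Then, for every $\varepsilon>0$,*
$$\Big|\operatorname{Var}n_\pm-AL\sum_{j=1}^nc_j\kappa^j\Big|\le C\big(\kappa^{n+1}AL+A^\varepsilon\sqrt L\big),\tag{3}$$
$$\mathbb E\,n_\pm=AL\,(1+O(\kappa^n))+O(A^\varepsilon),\qquad \operatorname{Var}(n_++n_-)\le CA^\varepsilon.\tag{4}$$

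The window may be arbitrarily long. Let $\chi$ be any limit point of $\operatorname{Var}n_+/\mathbb En_+$ as $N\to\infty$, then $a\to\infty$, then $L\to\infty$. Eq. (3) gives $\chi\sim\sum_jc_j\kappa^j$ to all orders, and in particular
$$\frac1\chi=\beta\pi^2A+2-\beta+O(A^{-1}).\tag{5}$$
By Eq. (4), the covariance of $n_+$ and $n_-$ has the opposite slope. Thus the ghost dip carries the entire deficit in the normalization sum rule.

For a pair $f=(f_+,f_-)$ of Schwartz functions put
$$\nu_a(f)=\sum_jf_{\sigma_j}(\tau_j-a)-A\int(f_++f_-),\qquad f_{e,o}=\tfrac12(f_+\pm f_-).$$
We use $\hat f(\zeta)=\int fe^{-i\zeta\tau}d\tau$ and the Fourier multipliers
$$\lambda_e(\zeta)=\frac\zeta\pi\tanh\frac{\pi\zeta}2,\qquad\lambda_o(\zeta)=\frac\zeta\pi\coth\frac{\pi\zeta}2 .$$

**Theorem 2.** *Every moment of $\nu_a(f)$ has an asymptotic expansion in powers of $1/A$, with coefficients depending only on $f$ and $\beta$. The expansion to order $n$ is uniform for $a\in\mathcal B_K$, where $K=K(n)$. The leading terms are the moments of a centred Gaussian variable, and*
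$$\operatorname{Var}\nu_a(f)=\frac1{\pi\beta}\sum_{\alpha=e,o}\int\Big[\lambda_\alpha-\frac{2-\beta}{2\beta A}\lambda_\alpha^2\Big]|\hat f_\alpha|^2\,d\zeta+O(A^{-2}).\tag{6}$$

In the unfolded variable $s=\sigma A\tau$, the leading term of Eq. (6) has, for $s\ne s'$, the kernel
$$-\frac{\pi^2\kappa^2}{\beta\sinh^2\pi^2\kappa(s-s')}\quad(ss'>0),\qquad-\frac{\pi^2\kappa^2}{\beta\cosh^2\pi^2\kappa(s+s')}\quad(ss'<0).$$
These are the thermal and ghost correlations of [2,5,7]. The correction grows like $\zeta^2$, so it cannot be absorbed into the temperature or the stiffness of the liquid.

## 3. Unfolding onto a cylinder and rigidity of levels

Write $E_j=e^{w_j}$. The points $w_j$ lie on the union $\Lambda$ of the lines $\theta=0,\pi$ of the cylinder $w=\tau+i\theta$. Their density is proportional to
$$\exp\beta\Big[\sum_{i<j}G(w_i-w_j)-\sum_jU(\tau_j)\Big],\qquad G(w)=\ln\Big|2\sinh\frac w2\Big|,$$
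where $U=v-(\frac{N-1}2+\frac1\beta)\tau$. This is a Coulomb gas on a cylinder, as in [12], restricted to two lines.

Let $\mu_\pm$ be the counting measures of the two lines, and put
$$\rho=\mu_++\mu_-,\qquad m=\mu_+-\mu_-,\qquad D(\tau)=\#\{j:\tau_j\le\tau\}-v'(\tau)-\tfrac12+\tfrac1\beta .$$
Thus $\rho=v''+D'$. For $k\in\mathbb Z$ let $Y_k=\sum_je^{-|\tau_j-k|/2}$. We write $X\prec B$ if $\|X\|_p\le C_{p,\varepsilon}A^\varepsilon B$ for all $p\ge1$ and $\varepsilon>0$.

**Proposition 3.** *For all $k$, $Y_k\prec A$. For $a\in\mathcal B_1$,*
$$\sup_{|\tau-a|\le1}\big(|D(\tau)|+|m((a-1,\tau])|\big)\prec1.$$

The proof starts from Ameur's identity for Lagrange polynomials [13,14]. The passage from polynomial bounds to discrepancy is in the spirit of Blatt [15].

*Proof.* On $0\le\theta\le\pi$ define $Q=U(\tau)+A\theta(\pi-\theta)+Q_1$, where $Q_1$ is the Dirichlet Green potential of $v''-2A$. Then $Q$ is harmonic and equals $U$ on $\Lambda$. By Eq. (2), $|Q-U|\le CA\sin\theta$ everywhere, and $|Q_1|+|\nabla Q_1|\le Ce^{-\sqrt A}$ for $\tau\ge\tau_0+A/2$. Extend $Q$ evenly in $\theta$, and set
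$$u(w)=\sum_jG(w-w_j)-Q(w),\quad u_i=u-G(\cdot-w_i),\quad \bar u(\tau)=\tfrac12\sum_j|\tau-\tau_j|-U(\tau).$$
Then $\bar u'=D$. Since $G(w)-|\tau|/2=\ln|1-e^{-|\tau|+i\theta}|$, we have, for $0<\theta<\pi$,
$$|u(w)-\bar u(\tau)|\le C(A+Y_{\lfloor\tau\rfloor})\ln\frac e{\sin\theta},\qquad u_i(w_i)\le\bar u(\tau_i)+CY_{\lfloor\tau_i\rfloor}.\tag{7}$$

**Moving one level.** Put
$$S_k=\sum_{i:\,\tau_i\in[k,k+1)}\int_\Lambda e^{-|\tau-k|/2}e^{\beta(u_i(w)-u_i(w_i))}\,d\tau,\qquad L_k=\ln(e+S_k).$$
Given the other levels, $w_i$ has density proportional to $e^{\beta u_i}$. Exchanging $w$ and $w_i$ therefore gives $\mathbb ES_k=2\,\mathbb EY_k$.

In the strip, $u_i$ is the Poisson integral of its boundary values, and the Poisson kernel is at most $Ce^{-|\tau-\tau'|}/\sin\theta$. Jensen's inequality gives, for $\tau_i\in[k,k+1)$,
$$u_i(w)-u_i(w_i)\le C\Big(L_k+|\tau-k|+\ln\frac1{\sin\theta}\Big).\tag{8}$$

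**Crude bounds.** Move $w$ vertically from $w_i$ into the strip by a distance $\theta\le1$. A level at horizontal distance $\Delta$ changes $u_i$ by
$$\tfrac12\ln\Big(1+\frac{\sin^2(\theta/2)}{\sinh^2(\Delta/2)}\Big)\quad\text{or}\quad\tfrac12\ln\Big(1-\frac{\sin^2(\theta/2)}{\cosh^2(\Delta/2)}\Big),$$
according as it lies on the same line or on the other one. Let $n_i(\theta)$ count the levels on the line of $w_i$ within distance $\theta$ of it. Eq. (8) yields
$$n_i(\theta)\le C\big(L_k+\ln(1/\theta)+\theta^2Y_k+A\theta\big).\tag{9}$$
So $[k,k+1)$ contains at most $C_\theta L_k+C\theta Y_k+CA$ levels. Sum over blocks and fix $\theta$ small enough to absorb the middle term:
$$\sup_k\|Y_k\|_p\le CA+C\sup_k\|L_k\|_p .$$
For $y=\sup_k\mathbb EY_k\le N$, this gives $y\le CA+C\ln(e+2y)$, so $y\le CA$. Hence $\mathbb Ee^{L_k}\le CA$, and therefore $L_k\prec1$ and $Y_k\prec A$.

Next let $\tau\in[\tau_0,\tau_N]$, and let $\tau_i\in[k,k+1)$ be the last level with $\tau_i\le\tau$. By convexity of $v$, we have $D\ge D(\tau)$ on $[\tau_i,\tau]$. Also $D\ge D(\tau)-C_0A$ on $[\tau,\tau+1]$. Eqs. (7) and (8) at $w=\tau+1+i\pi/2$ give
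$$(1+\tau-\tau_i)D(\tau)\le C(A+Y_{\lfloor\tau\rfloor}+Y_k+L_k+\tau-k).$$
If there is no such level, then $D(\tau)\le C$. The same argument with the next level and $w=\tau-1+i\pi/2$ bounds $-D(\tau)$. Thus
$$|D(\tau)|\le C(A+Y_{\lfloor\tau\rfloor})+C\sup_k\frac{Y_k+L_k}{1+|\tau-k|}\prec A.$$
The last step uses the summability of $(1+|\tau-k|)^{-p}$ for $p\ge2$.

**Maximum principle.** Fix $0<\varepsilon<1/10$ and put $\omega=A^\varepsilon$, $R=\omega^2$, $\eta=A^{-8}$. Consider the event that $L_k\le\omega$, $Y_k\le A\omega$ and $|D|\le A\omega$ within distance $R+3$ of $a$. Its complement has probability smaller than any power of $A^{-1}$, and there the crude bounds suffice. We work on this event.

Let $u^*$ be the maximum of $u$ on the box $|\tau-a|\le R$, $\eta\le\theta\le\pi-\eta$, and put $\varphi=u^*-u$. By Eq. (7), $0\le\varphi\le CA\omega R$ on the box. By Eq. (8),
$$u^*\le u_i(w_i)+CR\qquad\text{whenever }|\tau_i-a|\le R+1.\tag{10}$$

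For $|t-a|\le R/2$, use the harmonic barrier $\Psi_t=\frac A2[(\tau-t)^2+\theta(\pi-\theta)]$. The function $\varphi-\Psi_t$ is negative on the vertical sides. Suppose its maximum is attained at $w^*=\tau^*+i\eta$; the top side is treated in the same way. The inward derivative there is nonpositive, which gives
$$\sum_j\partial_\theta G(w^*-w_j)\ge A,\qquad\text{where}\quad \partial_\theta G(w)=\frac{\sin\theta}{2(\cosh\tau-\cos\theta)}.$$
Levels on the line $\theta=\pi$ contribute negatively. If the other levels are all at horizontal distance at least $d\le1$, the sum is at most $C\eta A\omega/d^2$. So the nearest level $w_i$ on the line $\theta=0$ satisfies $|\tau_i-\tau^*|\le A^{-3}$.

Compare $u_i(w^*)$ with $u_i(w_i)$. By Eq. (9), at most $C\omega$ levels on this line lie within $1/A$ of $w_i$. Each costs at most a constant, since $|\tau^*-\tau_j|\ge|\tau_i-\tau_j|/2$. The rest of $u_i$ has gradient at most $CA^2\omega$ on the segment from $w_i$ to $w^*$. Finally, $G(w^*-w_i)\ge\ln\eta-1$. Hence $u(w^*)\ge u_i(w_i)-C\omega$, and Eq. (10) gives $\varphi(w^*)\le CR$.

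It follows that $\varphi-\Psi_t\le CR$ on the box. Evaluating at $\tau=t$ shows that $\varphi\le CR$ on both horizontal sides for $|\tau-a|\le R/2$. Comparison with the harmonic function
$$CR+CA\omega R\,e^{-R/4}\cosh\tfrac{\tau-a}2\,\cos\tfrac{\theta-\pi/2}2$$
now gives $\varphi\le CR$ on the part of the box where $|\tau-a|\le4$.

**Counting.** On the cylinder, $\Delta u/2\pi$ is the counting measure of the levels minus the measure $(A+O(e^{-\sqrt A}))\,d\tau$ on $\Lambda$. For an interval on the line $\theta=0$ within distance 2 of $a$, test this identity against
$$f=\Theta(\theta)\Big[\Phi\Big(\frac{\tau-t_1}{r}\Big)-\Phi\Big(\frac{\tau-t_2}{r}\Big)\Big],\qquad r=\sqrt{\theta^2+A^{-2}}.$$
Here $\Phi$ is a smooth step rising on $[-1,1]$, and $\Theta$ is a cutoff to $|\theta|<1/2$. Choosing $t_1,t_2$ within $1/A$ of the endpoints gives a majorant and a minorant of the indicator. For intervals shorter than $2/A$ the majorant suffices.

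We have $\int|\Delta f|\le C\ln A$ and $|\Delta f|\le CA^2$. By Eq. (7), the strip $|\theta|<\eta$ contributes $O(1)$ to $\int(u-u^*)\Delta f$. The number of levels in the interval thus differs from $A$ times its length by at most $CR\ln A$. The same holds on the other line.

This bounds $m$ and the oscillation of $D$. The average of $u$ over $\theta$ is $\bar u$ plus a constant, up to $O(1)$. So a smooth average of $D=\bar u'$ near $a$ is $O(R)$. Since $\varepsilon$ is arbitrary, the proof is complete. ∎

For $a\in\mathcal B_2$, use the sharp bound within distance $A$ of $a$, and $Y_k\prec A$ beyond it. This gives, for every $t\ge0$,
$$\sup_{|\tau-a|\le t}|D(\tau)|+\sup_{J\subset[a-t,a+t]}|m(J)|\prec(1+t)^2,\tag{11}$$
where $J$ ranges over intervals.

## 4. Mirror symmetry and the martingale of level numbers

We use the Holley–Preston inequality [16]. Suppose that probability densities $f_1,f_2$, with respect to a product measure on a product of intervals, satisfy
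$$f_1(x)f_2(y)\le f_1(x\vee y)f_2(x\wedge y).$$
Then every bounded increasing function has at least as large a mean under $f_1$ as under $f_2$. Its use for ordered log-gases is known; see for instance [17]. We need a version with shifted labels.

**Lemma 4.** *Consider two $\beta$-ensembles of $r$ levels on $(-x_0,x_0)$, with weights $W_1$ and $W_2=W_1e^{\beta\phi}$. Suppose that, for an integer $B\ge0$,*
$$\phi'(x)\le B\Big(\frac1{x_0-x}+\frac1{x_0+x}\Big).$$
*Then the mean number of positive levels in the second ensemble exceeds that in the first by at most $B$.*

*Proof.* Write $W_1=W(x_0-x)^{\beta B}$. Then $W_2=W(x_0+x)^{\beta B}e^{-g}$ with $g$ nondecreasing.

Append $B$ copies of $x_0$ to the ordered first configuration, and call the result $x$. Prepend $B$ copies of $-x_0$ to the second, and call the result $y$. Use Lebesgue measure plus unit masses at $\pm x_0$ in each of the $r+B$ coordinates. On vectors of these two forms, the densities are
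$$f_1\propto\prod_{k<l,\ k\le r}(x_l-x_k)^\beta\prod_{k\le r}W(x_k),\qquad f_2\propto\prod_{k<l,\ l>B}(y_l-y_k)^\beta\prod_{l>B}W(y_l)e^{-g(y_l)}.$$
The vector $x\vee y$ has the form of $x$, and $x\wedge y$ has the form of $y$.

Under this replacement, the product of the $W$ factors is unchanged and the factors $e^{-g}$ do not decrease. A pair $(k,l)$ occurring in only one density is unchanged. For a pair occurring in both, the product of the two gaps changes only if $(x_k-y_k)(y_l-x_l)>0$, and it then increases by this amount.

The Holley–Preston inequality therefore applies. Use it for the number of positive coordinates. ∎

Let $\mathcal F_a$ be generated by the levels with $\tau_j>a$. For $a\in\mathcal B_2$ we claim that
$$\mathbb E\big[m((-\infty,a])\mid\mathcal F_a\big]\prec1.\tag{12}$$

Given $\mathcal F_a$, the inner levels form a $\beta$-ensemble on $(-x_0,x_0)$ with $x_0=e^a$. Compare it with its mirror image. Since $V$ is even,
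$$\phi'(x)=\sum_{\tau_j>a}\sigma_jh(|E_j|),\qquad h(y)=\frac{2y}{y^2-x^2}.$$
By Eq. (11), $B_a=\sup_{t>a}e^{-(t-a)/2}|m((a,t])|\prec1$. The function $h$ decreases, and $h(y)\le h(x_0)x_0/y$. Summation by parts gives
$$|\phi'(x)|\le B_a\int_{x_0}^\infty\sqrt{y/x_0}\,(-h'(y))\,dy\le2B_ah(x_0)=2B_a\Big(\frac1{x_0-x}+\frac1{x_0+x}\Big).$$
Lemma 4, applied in both directions, bounds the conditional mean by $\lceil2B_a\rceil$. This proves Eq. (12).

Following Gordin's method [18], introduce the reverse martingale $\mathcal M(a)=\mathbb E[m(\mathbb R)\mid\mathcal F_a]$. For $I=(a,a']\subset\mathcal B_2$, Eq. (12) gives
$$m(I)-\big(\mathcal M(a)-\mathcal M(a')\big)\prec1.\tag{13}$$
The quantity $\mathcal V(I)=\mathbb E(\mathcal M(a)-\mathcal M(a'))^2$ is additive over adjacent intervals. On intervals of length at most one it is $\prec1$. Hence
$$\mathcal V(I)+\mathbb E\,m(I)^2\prec1+|I|.\tag{14}$$

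## 5. Loop equations and the zero mode

A *polynomial* will mean a finite sum of expressions
$$\int P(y_1,\dots,y_r)\,\Phi_1(y_1)\cdots\Phi_r(y_r)\,dy,\qquad r\ge0,$$
where $P$ is a Schwartz kernel and each $\Phi_j$ is $D$ or $m$. A subscript $a$ translates the kernel to $a$. By Eq. (11) and integration by parts in the $m$ variables,
$$P_a\prec1\qquad(a\in\mathcal B_2),\tag{15}$$
with constants controlled by Schwartz seminorms of the kernels.

Let $\partial_\xi$ be the derivative along the motion with Schwartz velocities $\xi_\pm=\xi_e\pm\xi_o$ on the two lines. Separate the force on a level using $\frac12\coth\frac\tau2=\frac12\tanh\frac\tau2+\frac1{\sinh\tau}$. Integration by parts gives, for every polynomial $F$,
$$\mathbb E\,\partial_\xi F+\beta\,\mathbb E\,F\sum_{\sigma=\pm}\Big[\mu_\sigma(\xi_\sigma\mathcal E)+\tfrac12\iint K_{\xi_\sigma}\,d\mu_\sigma d\mu_\sigma+\big(\tfrac1\beta-\tfrac12\big)\mu_\sigma(\xi_\sigma')\Big]=0,\tag{16}$$
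where
$$K_\xi(\tau,\tau')=\frac{\xi(\tau)-\xi(\tau')}{\sinh(\tau-\tau')},\qquad\mathcal E(\tau)=\sum_j\tfrac12\tanh\frac{\tau-\tau_j}2-U'(\tau).$$
Collisions give no boundary term, because $|\tau|^\beta$ has a locally integrable derivative. The kernel $K_\xi$ is Schwartz.

Put $\gamma(\tau)=1/(4\cosh^2\frac\tau2)$. Up to terms linear in $v''-2A$, we have
$$\mathcal E=\gamma*D,\qquad\mu_\pm=A+\nu_\pm,\qquad\nu_\pm=\tfrac12(D'\pm m).$$
The velocity fields used below are centred in $\mathcal B_2$. By Eq. (2) and Schwartz decay, the omitted terms are then $\prec A^{-M}$ for every $M$. We drop them. They contribute $O(A^{-M}(1+\|F\|_2))$ to each identity in which we use them, for every $M$.

The Fourier transforms of $\gamma$ and $\mathrm{p.v.}\,1/\sinh\tau$ are $\pi\zeta/\sinh\pi\zeta$ and $-i\pi\tanh(\pi\zeta/2)$. Substituting these, the sum in Eq. (16) becomes $AX_\xi+\mathcal R_\xi$, where
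$$X_\xi=\pi^2\langle\lambda_o\xi_e,D\rangle+\langle\lambda_o^{-1}\xi_o',m\rangle,\tag{17}$$
$$\mathcal R_\xi=\sum_\sigma\Big[\nu_\sigma(\xi_\sigma\,\gamma*D)+\tfrac12\iint K_{\xi_\sigma}\,d\nu_\sigma d\nu_\sigma+\big(\tfrac1\beta-\tfrac12\big)\nu_\sigma(\xi_\sigma')\Big].$$
The term of order $A^2$ vanishes because $\iint K_\xi=0$. In the coefficient of $D$ we used $2/\sinh2x+\tanh x=\coth x$.

The motion changes $D$ by $-(\xi_e\rho+\xi_om)$ and $m$ by $-(\xi_o\rho+\xi_em)'$. Since $\rho=2A+D'$, we can write $\partial_\xi=A\partial^0_\xi+\partial^1_\xi$. Here $\partial^0_\xi$ is the derivative in the constant direction $(-2\xi_e,-2\xi_o')$ of $(D,m)$.

We also need velocities that depend polynomially on the fields. For $\Xi=P\xi$, apply Eq. (16) to $PF$:
$$\mathbb E\big[F\,(\delta_0+A^{-1}\delta_1)\Xi\big]=-\frac1{\beta A}\,\mathbb E\,\partial_\Xi F,\tag{18}$$
$$\delta_0\Xi=PX_\xi+\beta^{-1}\partial^0_\xi P,\qquad\delta_1\Xi=P\mathcal R_\xi+\beta^{-1}\partial^1_\xi P .$$
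These operations are continuous on Schwartz kernels. So Eq. (18) extends to every *polynomial field* $\Xi$, meaning one whose kernel is jointly Schwartz in the position and in the arguments of $D$ and $m$.

The multipliers $\lambda_o^{\pm1}$ preserve Schwartz space. Hence $X_\xi$ represents every $\langle f,D\rangle$, but it represents $\langle f,m\rangle$ only when $\int f=0$. To describe the missing direction, fix an even $\psi\in C_c^\infty$ with $\int\psi=1$, and set $Z=\langle\psi,m\rangle$.

Consider the formal reflection
$$D(\tau)\mapsto-D(-\tau),\qquad m(\tau)\mapsto m(-\tau),\qquad\xi(\tau)\mapsto-\xi(-\tau).$$
The probability measure need not be invariant under it. But the formulae above show that it commutes with $\delta_0$ and $\delta_1$. It also fixes $Z$.

**Lemma 5.** *Every polynomial has the form $\delta_0\Xi+c(Z)$, where $c$ is a polynomial in one variable. If it is odd under the reflection, one can take $c=0$ and $\Xi$ odd.*

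*Proof.* Take a term of top degree $r$. If all its variables are of type $m$, split the kernel, one variable at a time, into $\psi$ times its integral and a remainder of integral zero. This leaves a multiple of $Z^r$ and terms with a zero-integral variable.

Now consider a term with a $D$ variable or a zero-integral $m$ variable. Invert Eq. (17) in that variable. This produces a field $\Xi$ such that $\delta_0\Xi$ equals the term up to degree $r-2$. Induction on $r$ proves the first statement. Taking odd parts proves the second. ∎

The derivative $\dot Z=-\langle\psi',m\rangle$, for which $\dot Z_a=dZ_a/da$, is odd. It equals $\delta_0\Xi^{(0)}$, where
$$\Xi^{(0)}_e=0,\qquad\Xi^{(0)}_o=-\lambda_o\psi .$$
By Lemma 5, we can choose odd fields successively so that $\delta_0\Xi^{(j+1)}=\delta_1\Xi^{(j)}$. *The zero mode never obstructs this recursion, because every right-hand side is odd.*

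With $\Xi=\sum_{j<M}(-A)^{-j}\Xi^{(j)}$, the sum in Eq. (18) telescopes:
$$\mathbb E[\dot Z_aF]=-\frac1{\beta A}\,\mathbb E\,\partial_{\Xi_a}F+O\big(A^{-M+\varepsilon}(1+\|F\|_2)\big).\tag{19}$$

We will need one explicit term. For $\xi=\Xi^{(0)}$, the polynomial $\mathcal R_\xi$ is the sum of a form bilinear in $(D,m)$ and the term $(\frac1\beta-\frac12)\langle\xi_o',m\rangle$. Invert the bilinear form in its $D$ variable. The resulting field has only an $e$ component, which is linear in $m$ and is therefore annihilated by the corresponding $\partial^0$. So we may take
$$\Xi^{(1)}_o=-\big(\tfrac1\beta-\tfrac12\big)\lambda_o^2\psi.\tag{20}$$

## 6. The Luttinger liquid and its corrections

We now prove Theorem 2. Fix $n\ge1$, put $\ell=A^{2n}$, and let $a\in\mathcal B_{2n+2}$. We have
$$Z_a=\frac1\ell\int_0^\ell Z_{a+b}\,db-\int_0^\ell\Big(1-\frac b\ell\Big)\dot Z_{a+b}\,db .$$
By Eqs. (11) and (14), the first term has $L^2$ norm $O(A^{-n+\varepsilon})$.

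Multiply by a polynomial $F_a$ and use Eq. (19) with $M=3n$. The kernels of $A^{-1}\partial_{\Xi_b}F$ are jointly Schwartz in $b$ and in their other variables. So we may replace $\int_0^\ell(1-b/\ell)\,db$ by $\int_0^\infty db$, at a cost $\prec1/\ell$. This gives the missing loop equation:
$$\mathbb E[Z_aF_a]=\sum_{j<n}A^{-j}\,\mathbb E\,(T_jF)_a+O(A^{-n+\varepsilon}).\tag{21}$$
Here the polynomials $T_jF$ are the coefficients of $A^{-j}$ in $(\beta A)^{-1}\int_0^\infty\partial_{\Xi_b}F\,db$. In particular,
$$T_0Z^r=r\,\tfrac2\beta\langle\psi,\lambda_o\psi\rangle\,Z^{r-1}.$$

We claim that for every polynomial $P$,
$$\mathbb EP_a=\sum_{j<n}e_j(P)A^{-j}+O(A^{-n+\varepsilon}),\tag{22}$$
with coefficients depending only on $P$ and $\beta$. For $n=0$ this is Eq. (15).

For the induction step, write $P=\delta_0\Xi'+c(Z)$. Eq. (18) with $F=1$ gives
$$\mathbb EP_a=\mathbb E\,c(Z_a)-A^{-1}\mathbb E(\delta_1\Xi')_a,$$
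and the last term is known from order $n-1$. Eq. (21) expresses $\mathbb EZ_a^r$ through $\mathbb EZ_a^{r-2}$ and terms known from order $n-1$. Induction on $r$ completes the proof of Eq. (22). Carrying the expansion one order further removes the $\varepsilon$.

The functional $e_0$ annihilates every $\delta_0\Xi$. It gives $Z$ the moments of a centred Gaussian variable with variance $\frac2\beta\langle\psi,\lambda_o\psi\rangle$. By Lemma 5, these properties determine it. Gaussian integration by parts shows that they are shared by independent centred Gaussian fields $D$ and $m$ with covariances $\frac2{\beta\pi^2}\lambda_o^{-1}$ and $\frac2\beta\lambda_o$.

Since $\nu(f)=-\langle f_e',D\rangle+\langle f_o,m\rangle$, this proves the expansion of the moments and their Gaussian limit. In particular, a homogeneous polynomial of odd degree has mean $O(1/A)$.

It remains to prove Eq. (6). Let $\lambda$ act as $\lambda_e$ on $f_e$ and as $\lambda_o$ on $f_o$, and write $(f,g)=\sum_\sigma\int f_\sigma g_\sigma$. If $\int f_o=0$, then $\nu(f)=X_\xi$ with $\xi'=\lambda f$. Take $F=\nu(g)$ in Eq. (16). At order $1/A$, only the linear part of $\mathcal R_\xi$ contributes, so
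$$\mathbb E\,\nu_a(f)\nu_a(g)=\frac{(\lambda f,g)}\beta-\frac{\frac1\beta-\frac12}{\beta A}\,(\lambda f,\lambda g)+O(A^{-2}).\tag{23}$$

For the remaining direction, Eq. (20) gives
$$T_1Z=-\tfrac2\beta\big(\tfrac1\beta-\tfrac12\big)\langle\psi,\lambda_o^2\psi\rangle+\text{a term linear in }D.$$
By Eq. (21), Eq. (23) therefore also holds for $\nu(f)=\nu(g)=Z$. By bilinearity it holds for all $f$ and $g$. This is Eq. (6). ∎

## 7. Level compressibility and the invariant–noninvariant correspondence

We now prove Theorem 1. Fix $n$ and put $\ell_*=A^{2n+2}$. Choose $M$ with $A^M\ge\ell_*^3$. Let $I=(b-\ell,b+\ell]$ lie in the bulk, with $\frac12\le\ell\le\ell_*$.

Using the tent function $\Gamma(a)=(\ell-|a-b|)_+$, define
$$F=\int\Gamma'(a)Z_a\,da=-\int\Gamma(a)\dot Z_a\,da .$$
Up to an error $\prec1$, $F$ equals $m((b-\ell,b])-m((b,b+\ell])$. By Eq. (13) and the orthogonality of martingale increments,
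$$\|F\|_2=\sqrt{\mathcal V(I)}+O(A^\varepsilon).\tag{24}$$

On the other hand, Eq. (19) gives
$$\mathbb EF^2=\frac1{\beta A}\int\Gamma(a)\,\mathbb E\,\partial_{\Xi_a}F\,da+O(A^\varepsilon).$$
The derivative of $F$ is localized at the three corners of the tent:
$$\partial_\xi F=\langle\psi_{b-\ell}-2\psi_b+\psi_{b+\ell},\ \xi_o\rho+\xi_em\rangle .$$
At a corner $c$, the integrand decays rapidly in $a-c$. Also $|\Gamma(a)-\Gamma(c)|\le|a-c|$, while $\Gamma(b)=\ell$ and $\Gamma(b\pm\ell)=0$. Therefore
$$\mathbb EF^2=2\ell\,\mathbb EJ_b+O(A^\varepsilon),\qquad J=-\frac1{\beta A}\int\big\langle\psi,\ (\Xi_y)_o\,\rho+(\Xi_y)_e\,m\big\rangle\,dy .\tag{25}$$

The quantity $J$ is a polynomial in $1/A$ whose coefficients are polynomials in the fields. By Eq. (22), $\mathbb EJ_b$ has a full expansion, independent of $b$ and $N$. Define the numbers $c_j$ by
$$\mathbb EJ_b=4A\sum_{j\le n}c_j\kappa^j+O(A^{-n}).$$

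Insert $\rho=2A+D'$, Eq. (20) and $\lambda_o(0)=2/\pi^2$. The terms containing $D'$ or $m$ have mean $O(A^{-2})$. We obtain
$$\mathbb EJ_b=\frac2\beta\Big[\frac2{\pi^2}-\Big(\frac1\beta-\frac12\Big)\frac4{\pi^4A}\Big]+O(A^{-2})=\frac4{\beta\pi^2}\Big[1-\frac{2-\beta}{\beta\pi^2A}\Big]+O(A^{-2}).$$
This gives the stated values of $c_1$ and $c_2$.

Eqs. (24) and (25) now yield, for $1\le|I|\le2\ell_*$,
$$\mathcal V(I)=4A|I|\sum_{j\le n}c_j\kappa^j+O\big(A^{-n}|I|+A^\varepsilon\sqrt{|I|}\big).\tag{26}$$
Cut any longer interval into pieces with lengths between $\ell_*$ and $2\ell_*$. On each piece the second error is smaller than the first. Since $\mathcal V$ is additive, Eq. (26) holds for every length.

By Eqs. (13) and (14), the same formula holds for $\mathbb E\,m(I)^2$. Mirror symmetry gives $\mathbb E\,m(I)=0$. Finally,
$$2n_\pm=\int_Iv''\pm m(I)+D(a+L)-D(a),$$
and $D\prec1$ at both ends. This proves Eqs. (3) and (4). ∎

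The new term in Eq. (5) has a simple interpretation, which the proof does not use. Giving the two lines densities $A\pm x$ costs $\beta\pi^2x^2/2$ per unit length in electrostatic energy. Dyson's entropy term [19], $(1-\beta/2)\,\varrho\ln\varrho$ for a line of density $\varrho$, adds $(2-\beta)x^2/(2A)$. The total stiffness is $\beta\pi^2+(2-\beta)/A$.

For $\beta=2$ the correction vanishes, in agreement with [1]. For $\beta=1$ and $\beta=4$,
$$\chi=2\kappa-4\kappa^2+O(\kappa^3),\qquad\chi=\tfrac12\kappa+\tfrac12\kappa^2+O(\kappa^3),$$
respectively. Inserting Eq. (1) into the Wigner–Dyson formulae therefore does not reproduce the orthogonal and symplectic ensembles beyond leading order. The reduction in [4] treats the limiting kernel as a projection, which the kernel of Eq. (1) is not.

The matching condition of [5] changes accordingly. To match a banded ensemble of small compressibility $\chi(b)$, the relation $1/\chi(b)=\beta\pi^2A$ must be replaced by Eq. (5).

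## 8. Conclusion

For every $\beta>0$, the smooth correlations of the log-square ensemble are those of a thermal Luttinger liquid with a mirror partner, at leading order in $1/A$. The corrections form an asymptotic series, and the same is true of the level compressibility at infinite window length. Several questions lie outside these results.

- *Finite $A$.* We show that all limit points defining $\chi$ have the same expansion. We do not prove that they coincide at fixed $A$, and we do not control exponentially small terms.
- *Oscillating correlations and spacings.* The oscillating part of the two-level function and the tail of the spacing distribution are not treated. Dyson's entropy suggests that the exponent of this tail also has a correction proportional to $2-\beta$.
- *The non-invariant ensemble.* Our theorems concern only the invariant side of the correspondence. Eqs. (5) and (6) provide a test of it beyond leading order.

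## References

1. K. A. Muttalib, Y. Chen, M. E. H. Ismail, V. N. Nicopoulos, Phys. Rev. Lett. **71**, 471 (1993).
2. C. M. Canali, V. E. Kravtsov, Phys. Rev. E **51**, R5185 (1995).
3. C. M. Canali, Phys. Rev. B **53**, 3713 (1996); cond-mat/9509014.
4. S. M. Nishigaki, Phys. Rev. E **59**, 2853 (1999); cond-mat/9809147.
5. V. E. Kravtsov, *Random matrix representations of critical statistics*, arXiv:0911.0615.
6. V. E. Kravtsov, A. M. Tsvelik, Phys. Rev. B **62**, 9888 (2000).
7. F. Franchini, V. E. Kravtsov, Phys. Rev. Lett. **103**, 166401 (2009).
8. V. E. Kravtsov, K. A. Muttalib, Phys. Rev. Lett. **79**, 1913 (1997).
9. K. Johansson, Duke Math. J. **91**, 151 (1998).
10. G. Borot, A. Guionnet, Commun. Math. Phys. **317**, 447 (2013).
11. G. Borot, A. Guionnet, K. K. Kozlowski, *Asymptotic expansion of a partition function related to the sinh-model*, arXiv:1412.7721.
12. M. Aizenman, S. Jansen, P. Jung, *Symmetry breaking in quasi-1D Coulomb systems*, arXiv:1008.3678.
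13. Y. Ameur, *Repulsion in low temperature β-ensembles*, arXiv:1701.04796.
14. Y. Ameur, F. Marceca, J. L. Romero, *Gaussian beta ensembles: the perfect freezing transition and its characterization in terms of Beurling–Landau densities*, arXiv:2205.15054.
15. H.-P. Blatt, J. Approx. Theory **69**, 250 (1992).
16. C. J. Preston, Commun. Math. Phys. **36**, 233 (1974); S. Karlin, Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).
17. *Large-gap asymptotics for β-ensembles*, arXiv:2612.43767, Sec. 2.3.
18. M. I. Gordin, Dokl. Akad. Nauk SSSR **188**, 739 (1969).
19. F. J. Dyson, J. Math. Phys. **13**, 90 (1972).
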